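\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\title{The homogeneous geometries of Riemannian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\m}{\mf m}
\newcommand{\n}{\mf n}
\newcommand{\p}{\mf p}
\newcommand{\q}{\mf q}
\newcommand{\s}{\mf s}
\newcommand{\e}{\mf e}
\newcommand{\f}{\mf f}
\newcommand{\fa}{\mf a}
\newcommand{\fc}{\mf c}
\newcommand{\fk}{\mf k}
\newcommand{\fl}{\mf l}
\newcommand{\ft}{\mf t}
\newcommand{\fu}{\mf u}
\newcommand{\so}{\mf{so}}
\newcommand{\su}{\mf{su}}
\newcommand{\fsp}{\mf{sp}}
\newcommand{\fsl}{\mf{sl}}
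\newcommand{\hol}{\mf{hol}}
\newcommand{\TT}{\tilde{\nabla}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We classify the canonical connections of every Riemannian symmetric space of noncompact type and compute their holonomy. For spaces of rank $r$, the homogeneous structure tensors form $2^r$ connected components, each homotopy equivalent to a real flag manifold. We then list the holonomy algebras of all canonical connections on every irreducible simply connected symmetric space and on every Euclidean space. The known lists for the real and complex hyperbolic spaces are two cases of this result.
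\end{abstract}

\textbf{Key words.} Canonical connection, holonomy, homogeneous structures, parabolic subalgebra, symmetric space.

\section{Introduction}

A Riemannian manifold may be homogeneous in many ways. The theorem of Ambrose and Singer \cite{AS} records these ways by means of connections: on a complete and simply connected manifold, the metric connections with parallel torsion and curvature are exactly the canonical connections of the reductive homogeneous descriptions. The holonomy of such a connection tells which tensors it keeps parallel. It is therefore natural to ask which holonomy algebras occur on a given manifold, and symmetric spaces are the first place to look.

The question has been answered for two families of noncompact type. Castrill\'on L\'opez, Gadea and Swann found the groups acting transitively on $\R\mathrm H(n)$ and $\C\mathrm H(n)$ in \cite{CGS09}. In \cite{CGS13} they obtained the holonomy algebras on $\R\mathrm H(n)$, and showed that its moduli space of homogeneous structures has two components. Carmona Jim\'enez and Castrill\'on L\'opez obtained the holonomy algebras on $\C\mathrm H(n)$ in \cite[Thm.~5.4]{CC}. Particular structures on $\HH\mathrm H(n)$ appear in \cite{CGS06}, and dimension three is settled (see \cite{Oh} and its references). We know of no classification for $\HH\mathrm H(n)$, for $\OO\mathrm H(2)$, or for the irreducible noncompact spaces of higher rank.

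The aim of this article is to answer the question for all irreducible symmetric spaces. On a space of noncompact type, reducible or not, every canonical connection singles out a parabolic subalgebra $\g_\Phi\oplus\e_\Phi\oplus\fa_\Phi\oplus\n_\Phi$. Here $\g_\Phi$ is semisimple without compact ideals, with maximal compact subalgebra $\fk_\Phi$, and $\e_\Phi$ is compact. We prove that the holonomy algebras are, up to conjugacy, exactly the algebras
\[
\fk_\Phi\oplus\f,\qquad \f\subset\e_\Phi,
\]
such that the adjoint module of $\f$ occurs among the $\fk_\Phi$-fixed vectors of $\n_\Phi$. We then solve this condition for every noncompact simple Lie algebra. For instance, the holonomy algebras on $\OO\mathrm H(2)$ are $\so(9)$ and the subalgebras of $\so(4)$. Those on $E_{6(-26)}/F_4$ are $\f_4$, $\so(9)$ and the subalgebras of $\su(3)$ or $\so(4)$. We also give a criterion valid on every simply connected homogeneous Riemannian manifold, and use it for Euclidean space. We do not give numerical lists for reducible non-flat spaces.

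Three ideas are taken from \cite{CGS13,CC}: writing a reductive complement as the graph of an equivariant map, reading the holonomy from the image of the nilradical, and contracting a structure by scaling that map. The description of the transitive groups is essentially Witte's \cite{Wi}. The compact case is a quick consequence of results of Kostant \cite{Ko} and Onishchik \cite{On}, and is included to complete the picture.

The article is arranged as follows. Section~\ref{s2} fixes the notation and describes the transitive algebras. In Section~\ref{s3} we find all canonical connections in noncompact type, together with their holonomy. In Section~\ref{s4} we give a formula for the homogeneous structure tensors and describe the space that they form. Section~\ref{s5} contains the explicit lists for the irreducible noncompact spaces. Section~\ref{s6} deals with the compact and flat spaces.

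\section{Preliminaries}\label{s2}

\subsection{The Ambrose--Singer equations}

Let $(M,g)$ be a simply connected homogeneous Riemannian manifold, with Levi-Civita connection $\nabla$ and curvature $R$. A \emph{homogeneous structure tensor} is a $(1,2)$-tensor field $S$ such that $\TT=\nabla-S$ satisfies
\[
\TT g=0,\qquad \TT R=0,\qquad \TT S=0 .
\]
Fix $o\in M$. Let $\g$ be the Lie algebra of the isometry group and $\fk$ the isotropy algebra at $o$. A subalgebra $\fl\subset\g$ is \emph{transitive} if $\fl+\fk=\g$. We do not require the corresponding subgroup to be closed. Put $\h=\fl\cap\fk$. Each $\ad\h$-invariant complement $\m$ of $\h$ in $\fl$ defines a \emph{canonical connection}, and these are exactly the connections $\TT$ above \cite{AS,TV}. We use two standard facts (see \cite[Ch.~X]{KN} and \cite[Ch.~1]{TV}).
\begin{itemize}
\item The \emph{transvection algebra} $\ft=\m+[\m,\m]$ is the ideal of $\fl$ generated by $\m$. The holonomy algebra of $\TT$ is $\hol=\ft\cap\fk$, acting by the isotropy representation, and $\TT$ is also the canonical connection of $\ft=\hol\oplus\m$.
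\item The space $\m$ consists of the Killing fields $Z$ with $(\nabla Z)_o=S_{Z_o}$. Hence each of $\TT$, $\m$ and $S_o$ determines the other two.
\end{itemize}
On $\C\mathrm H(n)$ the connected isometry group preserves the complex structure, so all canonical connections are among the K\"ahler ones studied in \cite{CC}.

For a Lie algebra $\f$ of compact type we always write
\[
\f=\f_{ss}\oplus\R^d,\qquad \delta=\dim\f_{ss},
\]
with $\f_{ss}$ semisimple. The fixed subspace of an $\f$-module $W$ is $W^\f$. A module \emph{occurs} in $W$ if it is isomorphic to a submodule of $W$. Ideals of $\f$ are $\f$-modules under the adjoint action.

\subsection{Symmetric spaces of noncompact type}

From here until the end of Section~\ref{s5}, $M=G/K$ is a symmetric space of noncompact type and rank $r$, and $G$ is its connected isometry group. We refer to \cite{He,Kn} for the structure theory. Let $\g=\fk\oplus\p$ be the Cartan decomposition and $\theta$ its involution. Let $\fa\subset\p$ be maximal abelian and $\fk_0$ its centralizer in $\fk$. Let $\Sigma$ be the restricted root system, with simple roots $\Pi$.

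Every parabolic subalgebra, including $\g$ itself, is $K$-conjugate to exactly one of the algebras
\[
\q_\Phi=\g_\Phi\oplus\e_\Phi\oplus\fa_\Phi\oplus\n_\Phi,\qquad\Phi\subset\Pi .
\]
Here $\n_\Phi$ is the nilradical, whose normalizer is $\q_\Phi$. The other three summands are commuting ideals of $\q_\Phi\cap\theta\q_\Phi$. The algebra $\g_\Phi=\fk_\Phi\oplus\p_\Phi$ is generated by the root spaces $\g_{\pm\alpha}$ with $\alpha\in\Phi$, and is semisimple without compact ideals. Moreover
\begin{equation}\label{ephi}
\fa_\Phi=\bigcap_{\alpha\in\Phi}\ker\alpha,\qquad
\e_\Phi=\{B\in\fk_0:\ [B,\g_\alpha]=0\text{ for all }\alpha\in\Phi\}.
\end{equation}
We have $\q_\Phi\cap\fk=\fk_\Phi\oplus\e_\Phi$, and an invariant complement of it in $\q_\Phi$ is
\[
\s_\Phi=\p_\Phi\oplus\fa_\Phi\oplus\n_\Phi .
\]
The map $\pi=\frac12(1-\theta)$ is an equivariant isomorphism from $\s_\Phi$ onto $\p=T_oM$.

Call $A\in\fa_\Phi$ \emph{positive} if $\alpha(A)>0$ for all $\alpha\in\Pi\setminus\Phi$. For such an $A$ and any $B\in\fk_\Phi\oplus\e_\Phi$, the eigenvalues of $\ad(A+B)$ on $\n_\Phi$ have positive real part. Thus
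\begin{equation}\label{inv}
\ad(A+B)\text{ is invertible on }\n_\Phi .
\end{equation}

\subsection{The descriptions of $M$ as a homogeneous manifold}

For closed subgroups the next lemma follows from \cite{Wi}; see also \cite[Thm.~A]{SS}. Since transvection groups need not be closed, we include a proof. It uses Mostow's theorem: a maximal proper subalgebra of a real semisimple Lie algebra is either parabolic or conjugate to a $\theta$-stable subalgebra (\cite{Mo}, \cite[Ch.~6]{OV}).

\begin{lemma}\label{trans}
Every transitive subalgebra $\fl\subset\g$ is $K$-conjugate to $\g_\Phi\oplus\fc\oplus\n_\Phi$, for some $\Phi$ and some subalgebra $\fc\subset\e_\Phi\oplus\fa_\Phi$ that projects onto $\fa_\Phi$.
\end{lemma}

\begin{proof}
If $L$ is the connected group of $\fl$, then $G=KL$, so it is enough to conjugate by elements of $G$. Conjugate $\fl$ into $\q_\Phi$ with $|\Phi|$ as small as possible. Transitivity then reads $\fl+\fk_\Phi+\e_\Phi=\q_\Phi$.

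The projection of $\fl$ to $\g_\Phi$ is a transitive subalgebra of $\g_\Phi$. Suppose that it is proper, and take a maximal proper subalgebra containing it. A $\theta$-stable transitive subalgebra contains $\p_\Phi$ and so equals $\g_\Phi$. Hence our maximal subalgebra is parabolic. Its preimage in $\q_\Phi$ is a smaller parabolic subalgebra of $\g$ containing $\fl$, which is a contradiction.

So the image $\bar\fl$ of $\fl$ in $\g_\Phi\oplus\e_\Phi\oplus\fa_\Phi$ projects onto $\g_\Phi$. The quotient $\g_\Phi/(\bar\fl\cap\g_\Phi)$ is also a quotient of a subalgebra of $\e_\Phi\oplus\fa_\Phi$. It is therefore of compact type, and so vanishes. Thus $\bar\fl=\g_\Phi\oplus\fc$, where $\fc$ projects onto $\fa_\Phi$.

As $\fc$ is of compact type and $[\fc,\fc]\subset\e_\Phi$, the centre of $\fc$ contains an element $Z=A+B$ with $A$ positive and $B\in\e_\Phi$. By \eqref{inv}, every element of $Z+\n_\Phi$ is conjugate to $Z$ under $\exp\n_\Phi$. Such a conjugation does not change $\bar\fl$, so we may assume that $Z\in\fl$. Now $\ad Z$ is zero on $\bar\fl$ and invertible on $\n_\Phi$, which gives $\fl=\bar\fl\oplus(\fl\cap\n_\Phi)$. Transitivity forces $\n_\Phi\subset\fl$.
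\end{proof}

\section{The canonical connections on $M$}\label{s3}

For a linear map $\varphi:\s_\Phi\to\fk_\Phi\oplus\e_\Phi$, let $\psi$ be its $\e_\Phi$-component, and put
\[
\f_\varphi=\psi(\n_\Phi),\qquad \m_\varphi=\{X+\varphi(X):X\in\s_\Phi\}.
\]
Let $\D_\Phi$ be the set of those $\varphi$ for which
\begin{itemize}
\item[(D1)] $\f_\varphi$ is a subalgebra and $\varphi$ is $(\fk_\Phi\oplus\f_\varphi)$-equivariant;
\item[(D2)] $\psi(\fa_\Phi)$ is abelian.
\end{itemize}

\begin{lemma}\label{l31}
For $\varphi\in\D_\Phi$, the space $\m_\varphi$ defines a canonical connection $\TT^\varphi$. Its holonomy algebra is $\fk_\Phi\oplus\f_\varphi$, and its transvection algebra is
\[
\fl_\varphi=\g_\Phi\oplus\fc_\varphi\oplus\n_\Phi,\qquad
\fc_\varphi=\f_\varphi\oplus\{A+\psi(A):A\in\fa_\Phi\}.
\]
\end{lemma}

\begin{proof}
Equivariance gives $[\f_\varphi,\psi(\fa_\Phi)]=0$. It also gives $\psi(\p_\Phi)=0$, since $\p_\Phi=[\fk_\Phi,\p_\Phi]$. Together with (D2), this shows that $\fl_\varphi$ is a transitive subalgebra with reductive decomposition $\fl_\varphi=(\fk_\Phi\oplus\f_\varphi)\oplus\m_\varphi$. It remains to prove that the ideal $\ft$ generated by $\m_\varphi$ is $\fl_\varphi$.

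The ideal $\ft\cap\g_\Phi$ of $\g_\Phi$ contains $X+\varphi(X)$ for all $X\in\p_\Phi$. It therefore projects onto $\p_\Phi$, and equals $\g_\Phi$ because there are no compact ideals. For a positive $A$, \eqref{inv} gives $\n_\Phi=[A+\varphi(A),\n_\Phi]\subset\ft$. So $\ft$ contains both $X$ and $X+\varphi(X)$ for $X\in\n_\Phi$. Hence it contains $\varphi(X)$, and then $\psi(X)$. Thus $\ft=\fl_\varphi$.
\end{proof}

\begin{lemma}\label{l32}
Every canonical connection on $M$ is $K$-conjugate to $\TT^\varphi$ for some $\Phi$ and some $\varphi\in\D_\Phi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{trans} we may start from $\fl=\g_\Phi\oplus\fc\oplus\n_\Phi=\h\oplus\m$. Here $\h=\fk_\Phi\oplus\h'$ with $\h'=\fc\cap\e_\Phi$. The space $\m$ is a complement of $\fk_\Phi\oplus\e_\Phi$ in $\q_\Phi$, so it is the graph of an $\h$-equivariant map $\varphi$. For $X\in\n_\Phi$, both $X$ and $X+\varphi(X)$ lie in $\fl$, so $\psi(X)\in\h'$. By equivariance $\f_\varphi$ is an ideal of $\h'$, and (D1) follows.

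For $A,A'\in\fa_\Phi$, the elements $A+\psi(A)$ and $A'+\psi(A')$ lie in $\fc$. Their bracket $[\psi(A),\psi(A')]$ therefore lies in $\h'$. But $\psi(\fa_\Phi)$ commutes with $\h'$, so this bracket is orthogonal to $\h'$ for an invariant inner product on $\e_\Phi$. It thus vanishes, which is (D2).
\end{proof}

Consider the $\e_\Phi$-module
\[
V_\Phi=\n_\Phi^{\,\fk_\Phi}.
\]
We call a subalgebra $\f\subset\e_\Phi$ \emph{admissible} if the adjoint module $\f$ occurs in $V_\Phi$.

\begin{theorem}\label{main}
Let $M$ be any symmetric space of noncompact type. Up to conjugacy in $K$, the holonomy algebras of the canonical connections on $M$ are exactly the subalgebras $\fk_\Phi\oplus\f\subset\fk$, where $\Phi\subset\Pi$ and $\f\subset\e_\Phi$ is admissible. The holonomy representation is $\p_\Phi\oplus\fa_\Phi\oplus\n_\Phi$.
\end{theorem}

\begin{proof}
If $\varphi\in\D_\Phi$, then $\psi$ vanishes on $[\fk_\Phi,\n_\Phi]$, so it maps $V_\Phi$ equivariantly onto $\f_\varphi$. By complete reducibility $\f_\varphi$ is admissible. Conversely, let $\f$ be admissible. Take an isomorphism from a submodule of $V_\Phi$ onto $\f$, and extend it by zero on a $(\fk_\Phi\oplus\f)$-invariant complement in $\s_\Phi$. This gives $\varphi\in\D_\Phi$ with $\f_\varphi=\f$. Now apply Lemmas~\ref{l31} and~\ref{l32}.
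\end{proof}

\begin{remark}
In rank one, $\Phi=\Pi$ gives the Riemannian holonomy, and $\Phi=\emptyset$ gives the formula $\hol=\varphi(\n_\emptyset)$ of \cite{CGS13,CC}. In general $\fk_\Phi$ is the Riemannian holonomy algebra of the boundary component determined by $\g_\Phi$.

The holonomy algebras of a product need not be sums of those of its factors. On $\R\mathrm H(3)$ only $0$ and $\so(3)$ occur. On $\R\mathrm H(3)\times\R\mathrm H(3)$ we have $\e_\emptyset=\so(2)\oplus\so(2)$ and $V_\emptyset=\C\oplus\C$, so the first $\so(2)$ is admissible.
\end{remark}

\section{The homogeneous structure tensors of $M$}\label{s4}

The Killing field of $Y+B$, with $Y\in\p$ and $B\in\fk$, has value $Y$ and covariant derivative $\ad B|_\p$ at $o$. Hence the tensor $S^\varphi=\nabla-\TT^\varphi$ is given at $o$ by
\begin{equation}\label{S}
S^\varphi_{\pi X}Y=\bigl[\tfrac12(X+\theta X)+\varphi(X),\,Y\bigr],\qquad X\in\s_\Phi,\ Y\in\p .
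\end{equation}
We identify a homogeneous structure tensor with its value at $o$, so that these tensors form a subset $\mathcal S\subset\p^*\otimes\fk$. Each of them is invariant under a transitive group. Their \emph{moduli space} up to isometry is therefore $\mathcal S/\hat K$, where $\hat K$ is the group of all isometries fixing $o$.

Let $Q_\Phi$ be the normalizer of $\q_\Phi$ in $G$ and put $K^\Phi=K\cap Q_\Phi$. This group acts linearly on $\D_\Phi$, and $K/K^\Phi=G/Q_\Phi$.

\begin{theorem}\label{moduli}
The maps $(\gamma,\varphi)\mapsto\gamma\cdot S^\varphi$ induce a homeomorphism
\[
\bigsqcup_{\Phi\subset\Pi}K\times_{K^\Phi}\D_\Phi\longrightarrow\mathcal S .
\]
The space $\mathcal S$ has exactly $2^r$ connected components, and the one indexed by $\Phi$ is homotopy equivalent to $G/Q_\Phi$. The components of the moduli space are contractible. They correspond to the classes of parabolic subalgebras under the full isometry group.
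\end{theorem}

\begin{proof}
The map is onto by Lemma~\ref{l32}. The radical of $\fl_\varphi$ is the sum of $\n_\Phi$ and the centre of $\fc_\varphi$, so \eqref{inv} gives $[\fl_\varphi,\operatorname{rad}\fl_\varphi]=\n_\Phi$. Thus $\gamma\cdot S^\varphi$ determines $\Ad(\gamma)\n_\Phi$ and its normalizer $\Ad(\gamma)\q_\Phi$. It therefore determines $\Phi$ and $\gamma K^\Phi$. Once $\gamma$ is fixed, \eqref{S} determines $\varphi$. This proves injectivity.

Next, $\D_\Phi$ is closed. Let $\varphi_i\to\varphi$ with $\varphi_i\in\D_\Phi$. Along a subsequence, $\f_{\varphi_i}$ converges in a Grassmannian to a subalgebra $\f$. Then $\varphi$ is $(\fk_\Phi\oplus\f)$-equivariant and $\f_\varphi\subset\f$. So $\f_\varphi$ is an ideal of $\f$ and (D1) holds. Condition (D2) is clearly closed. Since $\varphi\mapsto S^\varphi$ is affine and injective and $K$ is compact, our continuous bijection is proper. It is therefore a homeomorphism.

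Finally, $\D_\Phi$ is invariant under multiplication by scalars. Scaling $\varphi$ to zero deformation retracts $\mathcal S$ onto the disjoint union of the connected manifolds $K/K^\Phi$, that is, onto the space of all parabolic subalgebras. The decomposition of a parabolic subalgebra used above depends only on that subalgebra and on $\theta$, so the retraction commutes with $\hat K$. It descends to a deformation retraction of $\mathcal S/\hat K$ onto the finite set of classes of parabolic subalgebras.
\end{proof}

In particular, the moduli space has two components for every space of rank one. For $\R\mathrm H(n)$ this is the result of \cite{CGS13}.

\section{The holonomy algebras on $M$}\label{s5}

Now let $M$ be irreducible, so that $\g$ is simple. The algebras $\fk_\Phi$ are read from the Satake diagram. By Theorem~\ref{main}, it remains to find the admissible algebras up to isomorphism. We write $V=V_\Phi$.

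\begin{lemma}\label{adm}
A subalgebra $\f\subset\e_\Phi$ is admissible if and only if
\begin{itemize}
\item[\rm(A1)] every simple ideal of $\f$ occurs in $V$, and
\item[\rm(A2)] $d\le\dim V^\f$.
\end{itemize}
Every subalgebra of an admissible algebra is admissible.
\end{lemma}

\begin{proof}
The adjoint module is the sum of a trivial module $\R^d$ and of the simple ideals, which are irreducible, nontrivial and pairwise non-isomorphic. The adjoint module of a subalgebra is contained in the restriction of that of $\f$.
\end{proof}

\subsection{The split, complex and classical algebras}

Let $\g$ be one of $\so(p,q)$ with $q\ge p+2$, $\su(p,q)$, $\fsp(p,q)$, $\so^*(2n)$ or $\fsl(n,\HH)$. It acts on a vector space over $\F=\R$, $\C$ or $\HH$. The subsets $\Phi$ correspond to the types of flags, which are isotropic except for $\fsl(n,\HH)$. Let $E_1,\dots,E_k$ be the successive quotients of the flag, of dimensions $n_1,\dots,n_k$ over $\F$. Let $U$ be the nondegenerate space $W^\perp/W$, where $W$ is the largest member of the flag, and put $U=0$ for $\fsl(n,\HH)$. Then $\fk_\Phi$ is the sum of the algebras $\so(n_i)$, $\su(n_i)$ or $\fsp(n_i)$ with $n_i\ge2$, according to $\F$, and of the maximal compact subalgebra of the noncompact simple part of the isometry algebra of $U$. Put
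\[
m=\#\{i:n_i=1\},\qquad m_2=\#\{i:n_i=2\},
\]
and renumber so that $E_1,\dots,E_m$ are the lines. In the first three families, let $c=\dim_\F U$ if $U$ is definite (possibly zero), and $c=0$ if it is indefinite.

For $\fsl(n,\HH)$ we have $\n_\Phi\simeq\bigoplus_{i<i'}\Hom_\HH(E_i,E_{i'})$ as a $(\fk_\Phi\oplus\e_\Phi)$-module. In the other cases
\begin{equation}\label{nil}
\n_\Phi\simeq\bigoplus_{i<i'}2\Hom_\F(E_i,E_{i'})\oplus\bigoplus_i\Hom_\F(E_i,U)\oplus\bigoplus_iB(E_i),
\end{equation}
where $B(E)$ consists of the Hermitian endomorphisms of $E$ for $\so^*(2n)$, and of the skew-Hermitian ones otherwise. Write
\[
\mathcal H=\bigoplus_{i<i'\le m}\Hom_\F(E_i,E_{i'}),\qquad
\mathcal U=\bigoplus_{i\le m}\Hom_\F(E_i,U).
\]
Taking $\fk_\Phi$-fixed vectors gives the following table.
\[
\begin{array}{l|l|l}
\g&\e_\Phi&V\\\hline
\so(p,q),\ U\text{ definite}&\so(c)&\R^{m(m-1)+m_2}\oplus\mathcal U\\
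\su(p,q),\ U\text{ definite}&(\fu(1)^k\oplus\fu(c))/\text{scalars}&\R^k\oplus2\mathcal H\oplus\mathcal U\\
\su(p,q),\ U\text{ indefinite}&\R^k&\R^k\oplus2\mathcal H\\
\fsl(n,\HH)&\fsp(1)^m&\mathcal H\\
\fsp(p,q)&\fsp(1)^m\oplus\fsp(c)&\bigoplus_{i\le m}\fsp(E_i)\oplus2\mathcal H\oplus\mathcal U\\
\so^*(2n)&\fsp(1)^m\oplus\e_U&\R^k\oplus2\mathcal H\oplus\mathcal U
\end{array}
\]
The summand $\mathcal U$ is to be omitted for $\fsp(p,q)$ when $U$ is indefinite, and for $\so^*(2n)$ unless $\dim_\HH U=1$. The algebra $\e_U$ is $\R$ if $\dim_\HH U=1$, is $\su(2)$ if $\dim_\HH U=2$, and is zero otherwise. We put $\varepsilon=\operatorname{rank}\e_U$. For $\so(p,q)$ with $U$ indefinite, $\e_\Phi=0$.

\begin{lemma}\label{strip}
Let $U$ be definite, and let $\f'$ be a semisimple ideal of $\f$ acting trivially on $E_1,\dots,E_m$. If every simple ideal $\mf b$ of $\f'$ occurs in $\mathcal U$, then
\[
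U=U'\oplus\bigoplus_{\mf b}\mf b\otimes_\R E_{i(\mf b)},\qquad\dim_\F U'=c-\dim\f',
\]
for some indices $i(\mf b)\le m$, and $\Hom_\F(E_i,U)^\f=\Hom_\F(E_i,U')^\f$ for $i\le m$. Conversely, if $\f'\otimes_\R E_1$ occurs in $U$, then $\f'$ occurs in $\mathcal U$.
\end{lemma}

\begin{proof}
A nonzero equivariant map $\mf b\to\Hom_\F(E_i,U)$ is the same as a nonzero equivariant $\F$-linear map $\mf b\otimes_\R E_i\to U$. This gives the converse. The module $\mf b\otimes_\R E_i$ is irreducible over $\F$, because $\mf b$ is absolutely irreducible under itself and acts trivially on the line $E_i$. These modules are not lines, and they are non-isomorphic for distinct $\mf b$. The direct statement follows.
\end{proof}

A quaternionic line $E$ with a unitary action of $\f$ is of one of three kinds. It is \emph{null} if $\f$ acts trivially. It is \emph{toral} if $\f$ acts through a nonzero character of its centre, which is defined up to sign. It is \emph{spinorial} if it is the standard module of an ideal $\su(2)$, on which the complementary ideal acts trivially. In this order,
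\begin{equation}\label{lines}
\dim\Hom_\HH(E,E)^\f=4,\ 2,\ 1,\qquad\dim\fsp(E)^\f=3,\ 1,\ 0 .
\end{equation}
For non-isomorphic lines $\Hom_\HH(E,E')^\f=0$. A simple ideal occurs in $\Hom_\HH(E,E')$ exactly when both lines are its standard module.

\begin{theorem}\label{classical}
The holonomy algebras of the canonical connections on $M$ are the algebras $\fk_\Phi\oplus\f$, where $\Phi\subset\Pi$ and $\f$ is any Lie algebra of compact type satisfying the following conditions.
\begin{enumerate}
\item If $\g$ is split, $\f=0$.
\item If $\g$ is complex, $\f=\R^d$, and there are $d$ distinct roots $\beta\in\Sigma$ that span a space of dimension at most $r-|\Phi|-d$ and satisfy $\beta\pm\alpha\notin\Sigma\cup\{0\}$ for all $\alpha\in\Phi$.
\item If $\g=\so(p,q)$ with $q\ge p+2$, then $\delta=0$ when $m=0$, and
\[
t:=c-\delta-2d\ge0,\qquad d\le mt+m(m-1)+m_2 .
\]
\item If $\g=\su(p,q)$ and $U$ is indefinite, $\f=\R^d$ with $d\le k$. If $U$ is definite, then $\delta=0$ when $m=0$, and
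\[
\delta\le c,\qquad j:=k+c-\delta-d-1\ge0,\qquad d\le k+2j\min(m,j+1).
\]
\item If $\g=\fsl(n,\HH)$, then $\f=\su(2)^a\oplus\R^d$ with
\[
j:=m-2a-d\ge0,\qquad d\le a+\max\{j(j+1),\,2j(j-1)\}.
\]
\item If $\g=\fsp(p,q)$, then $\f=0$ when $m=0$. Otherwise $\f=\su(2)^a\oplus\f'\oplus\R^d$, with $\f'$ semisimple of dimension $\delta'\le c$, and
\begin{gather*}
b:=m-a\ge0,\qquad j:=b+c-\delta'-d\ge0,\\
d\le b+\max\{\,j,\ 2j\min(b,j+1),\ (4j-2)\min(b,j)\,\}.
\end{gather*}
\item If $\g=\so^*(2n)$, then $\f=\su(2)^a\oplus\R^d$ with $2a\le m$ and $d\le\min\{k,\,m-2a+\varepsilon\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We check (A1) and (A2) in each case.

\emph{Case 1.} Here $\fk_0=0$.

\emph{Case 2.} Here $\e_\Phi=\sqrt{-1}\,\fa_\Phi$ is abelian of dimension $r-|\Phi|$. A vector fixed by $\fk_\Phi$ is fixed by its complexification $\g_\Phi$. So $V$ is the sum of the root spaces of the positive roots $\beta$ with $\beta\pm\alpha\notin\Sigma\cup\{0\}$ for all $\alpha\in\Phi$. Hence $\dim_\R V^\f$ is the number of such roots, of either sign, that vanish on $\sqrt{-1}\,\f$. These roots are orthogonal to $\Phi$, so restriction to $\fa_\Phi$ is injective on their span. The statement is now (A2).

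\emph{Case 3.} If $U$ is indefinite, the conditions say that $\f=0$. Let $U$ be definite. If $m=0$, then $V$ is trivial and (A1) means $\delta=0$. In general Lemma~\ref{strip} applies with $\f'=\f_{ss}$. The centre acts faithfully on $U'$, so $0\le\dim(U')^\f\le c-\delta-2d$, and (A2) gives the inequality. Conversely, take $U=\f_{ss}\oplus\C^d\oplus\R^t$.

\emph{Case 4.} If $U$ is indefinite, all of $\e_\Phi$ is admissible. Let $U$ be definite and $\f$ admissible. Simple ideals can only occur in $\mathcal U$, so $\delta=0$ if $m=0$, and Lemma~\ref{strip} applies with $\f'=\f_{ss}$. The centre acts on each $E_i$ by one character, and on $U'$ by $c-\delta$ characters. It acts faithfully modulo scalars, so these $k+c-\delta$ characters take at least $d+1$ distinct values. Group equal characters into classes, and let the \emph{cost} $x$ of a class be its size minus one. The total cost is at most $j$, so $j\ge0$. A class containing $u$ characters of $E_1,\dots,E_m$ and $v$ characters of $U'$ contributes to $\dim(2\mathcal H\oplus\mathcal U)^\f$ at most
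\[
4\tbinom u2+2uv=2u(u+v-1)\le2x\min(m,j+1).
\]
Summing over the classes and using (A2) gives the inequality.

Conversely, take $U=(\f_{ss}\otimes E_1)\oplus U'$, with $\f_{ss}$ acting trivially on $U'$. Consider the torus of the $k+c-\delta$ characters modulo scalars, which has dimension $d+j$. If $d\le k$, any $d$-dimensional subalgebra of it serves as the centre. If $d>k$, then $j+1\le c-\delta$. We can then equate $j+1$ of the characters, $\min(m,j+1)$ of them from $E_1,\dots,E_m$ and the rest from $U'$. This gives a centre of dimension $d$ with $\dim V^\f=k+2j\min(m,j+1)$.

\emph{Case 5.} By (A1), each simple ideal is $\su(2)$ and has at least two of the lines as its standard module. Group the lines into isomorphism classes. Give a class of $u$ lines the cost $x=u$, $u-1$ or $u-2$, according as it is null, toral or spinorial. By \eqref{lines}, it contributes to $\dim V^\f$ respectively
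\[
2x(x-1),\qquad x(x+1),\qquad 1+\tfrac12x(x+3).
\]
There are $a$ spinorial classes and, by faithfulness, at least $d$ toral ones. So the total cost is at most $j$. The function $P(x)=\max\{x(x+1),2x(x-1)\}$ is superadditive on the nonnegative integers and is at least $\frac12x(x+3)$ there. Hence $d\le\dim V^\f\le a+P(j)$.

Conversely, take $a$ pairs of spinorial lines and $d$ toral lines with independent characters. Make the other $j$ lines all null or, if $d\geq1$, all isomorphic to the first toral line. For $d\ge1$ one of these choices attains $a+P(j)$, and for $d=0$ condition (A2) is empty.

\emph{Case 6.} If $m=0$, then $V=0$. Let $m\ge1$, and replace $U$ by $0$ if it is indefinite. Let $\f$ be admissible. Let $\su(2)^a$ be the sum of the simple ideals acting nontrivially on some line $E_i$, and $\f'$ the sum of the other ones. The latter can only occur in $\mathcal U$, so Lemma~\ref{strip} applies and $\delta'\le c$.

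Decompose $U'$ into irreducible quaternionic modules. Group the lines among them, together with $E_1,\dots,E_m$, into isomorphism classes. A class with $u$ lines $E_i$ and $v$ lines from $U'$ has cost $x=u+v$ if it is null, and $x=u+v-1$ otherwise. On an irreducible module the centre has a single weight up to sign. By faithfulness, the toral classes and the summands of $U'$ that are not lines number at least $d$ in total. There are at least $a$ spinorial classes. So the total cost is at most $m+(c-\delta')-a-d=j$.

Classes with $u=0$ contribute nothing to $V^\f$. By \eqref{lines}, a class with $u\ge1$ contributes
\[
\begin{array}{lll}
\text{null:}&8\binom u2+3u+4uv=u+(4x-2)u,&u\le\min(b,x),\\[2pt]
\text{toral:}&4\binom u2+u+2uv=u+2xu,&u\le\min(b,x+1),\\[2pt]
\text{spinorial:}&2\binom u2+uv=(u-1)+(xu-u+1),&u\le\min(b+1,x+1).
\end{array}
\]
The first terms on the right add up to $b$. We bound the sum of the second terms. If $b=0$, only spinorial classes with $u=1$ contribute, and the sum is at most $j$. If $b\ge1$, the second term of a toral or spinorial class is at most $2x\min(b,x+1)$. In the absence of a contributing null class, the sum is then at most $2j\min(b,j+1)$. If there is one, of cost $x_0\ge1$, every other class has $x+1\le j$, and the sum is at most
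\[
\bigl(4x_0-2+2(j-x_0)\bigr)\min(b,j)\le(4j-2)\min(b,j).
\]
Now (A2) gives the inequality.

Conversely, take $U=(\f'\otimes E_1)\oplus U'$, with $U'$ a sum of $c-\delta'$ lines. Let $a$ of the $E_i$ be the standard modules of the $a$ ideals $\su(2)$. Then (A1) holds, and $d+j$ lines remain. Make $d$ of them toral with independent characters. If $d=0$, make the others null. If $d\ge1$, make the other $j$ lines all spinorial (when $b=0$), or all isomorphic to one toral line, or all null, placing as many $E_i$ as possible in the enlarged class. These choices attain the three terms of the maximum, and the first term is redundant when $b\ge1$.

\emph{Case 7.} If $\mathcal U$ is present, the line $U$ is null or toral. So simple ideals can only occur in $\mathcal H$. As in Case 5, $\f_{ss}=\su(2)^a$ with at least $2a$ spinorial lines $E_i$. Faithfulness of the centre gives $d\le m-2a+\varepsilon$. Since $m\le k$, we can have $d>k$ only if $a=0$, $\varepsilon=1$ and $d=m+1=k+1$. But then $\f$ is maximal abelian in $\e_\Phi$ and $V^\f=\R^k$, contradicting (A2). Conversely, take $a$ pairs of spinorial lines and a $d$-dimensional abelian subalgebra of $\fsp(1)^{m-2a}\oplus\e_U$. The summand $\R^k$ gives (A2).
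\end{proof}

\subsection{The exceptional algebras}

Seven noncompact simple Lie algebras remain.

\begin{theorem}\label{exceptional}
Let $\g$ be exceptional, and neither split nor complex. The holonomy algebras of the canonical connections on $M$ are the algebras $\fk_\Phi\oplus\f$, where $\Phi\subset\Pi$ and $\f$ is isomorphic to a subalgebra of one of the algebras in the last column below. For the subsets $\Phi$ that are not listed, $\f=0$.
\[
\begin{array}{l|l|l|l}
\g&\Sigma&\Phi&\text{largest }\f\\\hline
\e_{6(2)}&F_4&\text{empty, or one long root}&\R^2\\
&&\text{two long roots}&\R\\
&&\text{one short root and at most one long root}&\R\\\hline
\e_{7(-5)}&F_4&\text{empty, or one long root}&\R^3,\ \fu(2)\\
&&\text{two long roots}&\fu(2)\\
&&\text{one short root and at most one long root}&\R\\\hline
\e_{8(-24)}&F_4&\text{empty}&\R^4,\ \su(3),\ \so(4)\oplus\R\\
&&\text{one long root}&\su(3),\ \so(4)\oplus\R\\
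&&\text{two long roots}&\su(3),\ \so(4)\\\hline
\e_{7(-25)}&C_3&\text{empty, or the long root}&\su(3),\ \so(4)\oplus\R\\\hline
\e_{6(-26)}&A_2&\text{empty}&\su(3),\ \so(4)\\\hline
\e_{6(-14)}&BC_2&\text{empty}&\so(4)\oplus\R\\
&&\text{the root of multiplicity }6&\R\\\hline
\f_{4(-20)}&BC_1&\text{empty}&\so(4)
\end{array}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{adm} it suffices to realize the listed algebras and to exclude the others. The same lemma shows that a maximal abelian subalgebra of an admissible $\f$ fixes a subspace of $V$ of dimension at least $\operatorname{rank}\f$. We call this the \emph{rank bound}.

\emph{Step 1: the modules for the first five algebras.} For $\F=\C,\HH,\OO$ respectively, the triality construction \cite{BS} writes $\e_{6(2)}$, $\e_{7(-5)}$, $\e_{8(-24)}$ as
\[
\g=\so(4,4)\oplus\fk_0\oplus\bigoplus_{i=1}^3\R^8_i\otimes\F_i,\qquad\fk_0=\R^2,\ \fsp(1)^3,\ \so(8).
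\]
The $\R^8_i$ are the vector and half-spin modules of $\so(4,4)$, and the $\F_i\simeq\F$ are the three triality modules of $\fk_0$. For $\F=\HH$ these are the spaces $\Hom_\HH(E_i,E_{i'})$ of three lines. The long roots are those of $\so(4,4)$. The short roots are the weights of the $\R^8_i$, and so fall into three classes.

Suppose that $\Phi$ contains no short root. Then $\e_\Phi=\fk_0$ by \eqref{ephi}, and $\g_\Phi$ is $0$, $\fsl(2,\R)$ or $\fsl(3,\R)$. The module $\n_\Phi$ is a sum of trivial, standard and dual standard $\g_\Phi$-modules. Hence $V$ is the sum of the root spaces of the positive roots orthogonal to $\Phi$. These are the positive roots of a system of type $F_4$, $C_3$ or short $A_2$, and the short ones are divided equally among the three classes. Therefore
\begin{equation}\label{munu}
V=\mu(\F_1\oplus\F_2\oplus\F_3)\oplus\R^\nu,\qquad(\mu,\nu)=(4,12),\ (2,3),\ (1,0)
\end{equation}
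for $|\Phi|=0,1,2$.

The algebras $\e_{7(-25)}$ and $\e_{6(-26)}$ arise in the same way with $\F=\OO$, with $\fsl(2,\R)^3$ and $\R^2$ in place of $\so(4,4)$. For $\Phi=\emptyset$ they give \eqref{munu} with $(\mu,\nu)=(2,3)$ and $(1,0)$. For the long simple root of $\e_{7(-25)}$ we get $\e_\Phi=\so(8)$ and $V=2\OO_1\oplus\R^2$. Whenever $\F=\OO$ and $\Phi$ contains a root of multiplicity $8$, \eqref{ephi} gives $\e_\Phi=0$.

\emph{Step 2: the module \eqref{munu}.} If $\F=\C$, then $\fk_0$ fixes exactly $\R^\nu$, so it is admissible exactly when $\nu\ge2$. The kernel of its action on $\C_1$ is always admissible. If $\F=\HH$, a simple ideal needs two of the three lines. So $\f$ is abelian or isomorphic to a subalgebra of $\fu(2)$. The algebra $\fu(2)$ is admissible, with two spinorial lines and one toral line. The algebra $\R^3$ fixes exactly $\R^\nu$, so it is admissible exactly when $\nu\ge3$.

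Let $\F=\OO$. A simple ideal of $\f$ occurs in some $\OO_i$, so it is $\su(3)$ or $\su(2)$. In the first case it acts absolutely irreducibly on $\OO_i$, and $\f=\su(3)$. In the second case $\f\subset\so(3)\oplus\so(5)\subset\so(\OO_i)$, so $\f$ has rank at most $3$. If $\f$ were $\su(2)^3$, it would equal $\so(3)\oplus\so(4)$. In terms of dimensions of irreducible modules, $\OO_i$ would be $(3,1,1)+(1,2,2)+(1,1,1)$, and the other two triality modules would be $(2,2,1)+(2,1,2)$. The second ideal would then violate (A1). Thus $\f$ is abelian, or is $\su(3)$, or embeds in $\so(4)\oplus\R$.

The $24$ weights of $\OO_1\oplus\OO_2\oplus\OO_3$ are nonzero, and only opposite ones are proportional. An abelian subalgebra of dimension $4$ therefore fixes $\nu$ dimensions in $V$, and one of dimension $3$ fixes at most $2\mu+\nu$. The rank bound excludes rank $4$ unless $\nu=12$, and rank $3$ when $(\mu,\nu)=(1,0)$. Conversely, $\su(3)$ and $\so(3)\oplus\so(3)$ are admissible when they act on $\OO_1$ through their adjoint modules. The algebra $\so(3)\oplus\so(3)\oplus\so(2)\subset\so(\OO_1)$ is admissible if $\nu\ge1$, and $\R^4$ is admissible if $\nu=12$. The module $2\OO_1\oplus\R^2$ has the same list as $(\mu,\nu)=(2,3)$, since it is a submodule of the latter and the same examples work.

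\emph{Step 3: short roots for $\F=\C,\HH$.} The two short simple roots lie in different classes, so $\e_\Phi=0$ if $\Phi$ contains both. Suppose that $\Phi$ contains exactly one, of the first class. Then $\e_\Phi$ is the kernel of $\fk_0\to\so(\F_1)$, which is $\R$ or $\fsp(1)$. It acts on $\F_2$ and $\F_3$ by multiplication by imaginary scalars, and it commutes with
\[
\g'=\so(4,4)\oplus\so(\F_1)\oplus(\R^8_1\otimes\F_1)\simeq\so(4,4+\dim\F).
\]
So $\fsp(1)$ violates (A1), and $\R$ is admissible exactly when $\fk_\Phi$ fixes a nonzero vector of $\n_\Phi\cap\g'$. This intersection is the nilradical of a parabolic subalgebra of $\g'$ with the same $\g_\Phi$. The type of $\Phi$ is $B_1$, $A_1+B_1$, $B_2$, $A_2+B_1$ or $B_3$. The corresponding numbers $n_i$ are, up to order, $(1,1,1)$, $(1,2)$, $(1,1)$, $(3)$ and $(1)$, and in the last case $U$ has signature $(3,3+\dim\F)$. By \eqref{nil}, a fixed vector exists in the first three cases and not in the last two.

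\emph{Step 4: $\e_{6(-14)}$.} Here $\fk_0=\so(6)\oplus\R\simeq\fu(4)$ and $\n_\emptyset=2\R^6\oplus\R^2\oplus\C^4\oplus\C^4$. The centre of $\fk_0$ acts trivially on the first two summands, and $\fk_0$ acts faithfully on each $\C^4$. Let $\Phi=\emptyset$. By (A1), the simple ideals of $\f$ have dimension at most $6$, so they are $\su(2)$. At most two of them fit in $\su(4)$. The rank bound excludes rank $4$. The subalgebra $\so(3)\oplus\so(3)\oplus\R$ is admissible.

If $\Phi$ contains the simple root of multiplicity $8$, then $\e_\Phi=0$. If $\Phi$ consists of the other simple root, then $\g_\Phi=\so(1,7)$ and $\e_\Phi=\R$. In this case $\n_\Phi$ contains the standard module $\R^{1,7}$, which is the sum of the two root spaces of dimension $1$ and one of dimension $6$. It is fixed by $\e_\Phi$ and contains an $\so(7)$-fixed vector, so $\R$ is admissible.

\emph{Step 5: $\f_{4(-20)}$.} Here $\fk_0=\so(7)$ and $\n_\emptyset=\R^7\oplus\R^8$, the sum of the vector and spin modules. The rank bound excludes rank $3$. By (A1), a simple ideal is $\su(2)$ or $\su(3)$. But a subalgebra $\su(3)$ acts on $\R^7$ as $\C^3\oplus\R$, and hence on $\R^8$ as $\C^3\oplus\R^2$, which violates (A1). So $\f$ embeds in $\so(4)$. Finally, $\so(3)\oplus\so(3)\subset\so(7)$ is admissible.
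\end{proof}

\subsection{The hyperbolic spaces}

\begin{corollary}\label{rankone}
Let $n\ge2$. Besides the Riemannian holonomy algebra $\fk$, the holonomy algebras of the canonical connections in rank one are the following algebras $\f$ of compact type.
\begin{enumerate}
\item On $\R\mathrm H(n)$, those with $\delta+3d\le n-1$.
\item On $\C\mathrm H(n)$, those with $\delta+\lfloor3d/2\rfloor\le n-1$.
\item On $\HH\mathrm H(n)$, those with $\delta+\lfloor5d/4\rfloor\le n-1$, those with $d=1$ and $\delta\le n-1$, and those having an ideal $\su(2)$ and satisfying $\delta+2d\le n+2$.
\item On $\OO\mathrm H(2)$, the algebras $0$, $\R$, $\R^2$, $\su(2)$, $\fu(2)$ and $\so(4)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\Phi=\emptyset$. For the classical spaces, $k=m=1$ and $c=n-1$ in Theorem~\ref{classical}. Case~3 gives $d\le t$, and $\R\mathrm H(2)$ is covered by Case~1. Case~4 gives $d\le2j+1$, that is, $j\ge\lfloor d/2\rfloor$. In Case~6 with $a=0$ we have $j=n-\delta-d$. The condition is then $\delta\le n-1$ if $d\le1$, and $d\le4j-1$, that is, $j\ge\lfloor d/4\rfloor+1$, if $d\ge2$. With $a=1$ it is $d\le j=n-1-\delta'-d$, where $\delta'=\delta-3$. Item~4 follows from Theorem~\ref{exceptional}.
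\end{proof}

\begin{remark}
Item~1 is \cite[Thm.~1.1]{CGS13}. Item~2 is \cite[Thm.~5.4]{CC}: writing the centre there as $\C^{r'}\times\R^{s}$, the weakest of its inequalities over all splittings $d=2r'+s$ is the one above. In that statement the holonomy algebra of the symmetric connection is printed as $\su(n,1)$, where $\fk=\mf{s}(\fu(n)+\fu(1))$ is meant.
\end{remark}

\section{The holonomy algebras on compact and flat spaces}\label{s6}

We return to an arbitrary simply connected homogeneous Riemannian manifold. By Section~\ref{s2}, its holonomy algebras are the isotropy algebras of its transvection algebras. The latter can be recognized as follows.

\begin{theorem}\label{criterion}
A transitive algebra $\fl$ with isotropy algebra $\h$ is the transvection algebra of some canonical connection if and only if
\begin{itemize}
\item[\rm(i)] $\dim\fl/[\fl,\fl]\le\dim(\fl/\h)^\h$, and
\item[\rm(ii)] for every ideal $\mf i$ such that $\fl/\mf i$ is simple and $\h+\mf i=\fl$, the $\h$-module $\fl/\mf i$ occurs in $\fl/\h$.
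\end{itemize}
\end{theorem}

\begin{proof}
An invariant complement $\m$ generates $\fl$ exactly when it lies in no maximal ideal. This means that $\m$ maps onto $\fl/[\fl,\fl]$, and that $\m$ lies in none of the finitely many ideals $\mf i$ with simple quotient.

Suppose that this holds. As $\h$ acts trivially on $\fl/[\fl,\fl]$, the subspace $\m^\h$ maps onto it, which gives (i). If $\h+\mf i=\fl$, then $\fl/\mf i$ is an irreducible $\h$-module receiving a nonzero map from $\m$, which gives (ii).

Conversely, the invariant complements form an affine space modelled on $\Hom_\h(\fl/\h,\h)$. Each of our finitely many requirements is Zariski open, so it suffices to meet them one at a time. If $\m\subset\mf i$, then $\h+\mf i=\fl$, and (ii) provides a nonzero equivariant map $\m\to\fl/\mf i$. Lift it to an equivariant map $\m\to\h$. Its graph is a complement not contained in $\mf i$. Next, $\fl^\h=\m^\h\oplus\h^\h$ maps onto $\fl/[\fl,\fl]$. By (i), so does a generic complement of $\h^\h$ in $\fl^\h$, and we may replace $\m^\h$ by such a complement.
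\end{proof}

\begin{theorem}\label{flat}
The holonomy algebras of the canonical connections on the Euclidean space $\R^n$ are the algebras of compact type with $d=0$ and $\delta\le n$, and those with $d\ge1$ and
\[
\delta+2d+2\lceil d/2\rceil\le n-1 .
\]
\end{theorem}

\begin{proof}
We first recall the classical form of a transitive subalgebra $\fl\subset\so(n)\ltimes\R^n$. Put $W=\fl\cap\R^n$. The algebra $\fl/W$ is of compact type and acts transitively and isometrically on $\R^n/W$. Its semisimple part generates a compact normal subgroup, whose fixed set is nonempty and invariant, hence everything. What remains is a transitive abelian group. Its elements have constant displacement, so they are translations. Thus $\fl=\fc\ltimes W$, where $\fc\subset\so(W)\oplus W^\perp$ projects onto $W^\perp$. As $\fc$ is of compact type, $\fc=\h\oplus\fc'$ with $\h=\fc\cap\so(W)$ and with $\fc'\simeq W^\perp$ central in $\fc$.

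Write $\h=\h_{ss}\oplus\R^d$ and $\delta=\dim\h_{ss}$. Then $[\fl,\fl]=\h_{ss}\oplus[\fc,W]$, so condition (i) of Theorem~\ref{criterion} reads
\[
d\le\dim W^\h-\dim W^\fc .
\]
Condition (ii) says that $\h_{ss}$ occurs in $W$. The centre of $\h$ acts faithfully on a complement of this submodule, so $\dim W-\dim W^\h\ge\delta+2d$. If $d\ge1$, then $\fc'$ acts without nonzero fixed vectors on $W^\h/W^\fc\ne0$. This quotient therefore has even dimension at least $d$, and $W^\perp\neq0$. The inequalities follow.

Conversely, for $d=0$ take $\fl=\h\ltimes\R^n$ with $\R^n=\h\oplus\R^{n-\delta}$. For $d\ge1$ take $\dim W^\perp=1$ and let $W$ be the sum of $\h_{ss}\oplus\C^d\oplus\C^{\lceil d/2\rceil}$ and a trivial module. Let the centre of $\h$ act diagonally on $\C^d$, and let $\fc'$ act by imaginary scalars on $\C^{\lceil d/2\rceil}$. Then (i) and (ii) hold.
\end{proof}

For the compact case we use Onishchik's classification \cite{On}. On a simply connected irreducible compact symmetric space with simple $\g$, the proper transitive subalgebras are, up to isometry, the following.
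\[
\begin{array}{l|l|l}
M&\fl&\fl\cap\fk\\\hline
S^{2n-1},\ n\ge3&\su(n),\ \fu(n)&\su(n-1),\ \fu(n-1)\\
S^{4n-1},\ n\ge2&\fsp(n)\oplus\mf z,\ \ \mf z=0,\R,\fsp(1)&\fsp(n-1)\oplus\mf z\\
S^6,\ S^7,\ S^{15}&\g_2,\ \mf{spin}(7),\ \mf{spin}(9)&\su(3),\ \g_2,\ \so(7)\\
\C\mathrm P^{2n-1},\ n\ge2&\fsp(n)&\fsp(n-1)\oplus\R\\
\mathrm{SU}(2n)/\mathrm{Sp}(n),\ n\ge3&\su(2n-1)\oplus\mf z,\ \ \mf z=0,\R&\fsp(n-1)\oplus\mf z\\
\mathrm{SO}(2n)/\mathrm U(n),\ n\ge4&\so(2n-1)&\fu(n-1)\\
\mathrm{SO}(7)/\mathrm{SO}(2)\mathrm{SO}(5)&\g_2&\fu(2)\\
\mathrm{SO}(8)/\mathrm{SO}(3)\mathrm{SO}(5)&\mf{spin}(7)&\so(4)
\end{array}
\]

\begin{theorem}\label{compact}
Let $M$ be a simply connected irreducible symmetric space of compact type. If $M$ is a simple Lie group, the holonomy algebras of its canonical connections are all the subalgebras of its Lie algebra. Otherwise they are $\fk$ and the algebras listed for $M$ in the last column above.
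\end{theorem}

\begin{proof}
Every transitive $\fl$ is a transvection algebra, by the following argument of Kostant \cite{Ko}. Take $\m=\h^\perp$ for an invariant inner product on $\fl$. The orthogonal complement of $\m+[\m,\m]$ is an ideal of $\fl$ contained in $\h$, so it vanishes. Hence the holonomy algebras are the algebras $\fl\cap\fk$, and the table settles the case of simple $\g$. If $M$ is a simple group, then $\g\simeq\fk\oplus\fk$ with diagonal isotropy. For each subalgebra $\f\subset\fk$, the algebra $\fk\oplus\f$ is transitive with isotropy algebra $\f$.
\end{proof}

Theorems~\ref{classical}, \ref{exceptional}, \ref{flat} and~\ref{compact} together cover every possible de Rham factor of a simply connected Riemannian symmetric space.

\begin{thebibliography}{99}

\bibitem{AS} W. Ambrose, I. M. Singer, On homogeneous Riemannian manifolds, \emph{Duke Math. J.} 25 (1958), 647--669.

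\bibitem{BS} C. H. Barton, A. Sudbery, Magic squares and matrix models of Lie algebras, \emph{Adv. Math.} 180 (2003), 596--647.

\bibitem{CC} J. L. Carmona Jim\'enez, M. Castrill\'on L\'opez, The homogeneous geometries of complex hyperbolic space, arXiv:2112.05453.

\bibitem{CGS06} M. Castrill\'on L\'opez, P. M. Gadea, A. F. Swann, Homogeneous quaternionic K\"ahler structures and quaternionic hyperbolic space, \emph{Transform. Groups} 11 (2006), 575--608.

\bibitem{CGS09} M. Castrill\'on L\'opez, P. M. Gadea, A. F. Swann, Homogeneous structures on real and complex hyperbolic spaces, \emph{Illinois J. Math.} 53 (2009), 561--574.

\bibitem{CGS13} M. Castrill\'on L\'opez, P. M. Gadea, A. F. Swann, The homogeneous geometries of real hyperbolic space, \emph{Mediterr. J. Math.} 10 (2013), 1011--1022; arXiv:1111.5723.

\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

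\bibitem{Kn} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential Geometry}, Vol.~II, Interscience, 1969.

\bibitem{Ko} B. Kostant, On differential geometry and homogeneous spaces II, \emph{Proc. Nat. Acad. Sci. U.S.A.} 42 (1956), 354--357.

\bibitem{Mo} G. D. Mostow, On maximal subgroups of real Lie groups, \emph{Ann. of Math.} 74 (1961), 503--517.

\bibitem{Oh} Y. Ohno, Homogeneous structures on $\mathbb S^2\times\R$ and $\HH^2\times\R$, arXiv:2307.05030.

\bibitem{On} A. L. Onishchik, Inclusion relations among transitive compact transformation groups, \emph{Trudy Moskov. Mat. Obshch.} 11 (1962), 199--242.

\bibitem{OV} A. L. Onishchik, E. B. Vinberg (eds.), \emph{Lie Groups and Lie Algebras III}, Springer, 1994.

\bibitem{SS} V. Sanmart\'in-L\'opez, I. Solonenko, Classification of cohomogeneity-one actions on symmetric spaces of noncompact type, arXiv:2501.05553.

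\bibitem{TV} F. Tricerri, L. Vanhecke, \emph{Homogeneous Structures on Riemannian Manifolds}, Cambridge University Press, 1983.

\bibitem{Wi} D. Witte, Cocompact subgroups of semisimple Lie groups, \emph{Contemp. Math.} 110 (1990), 309--313.

\end{thebibliography}

\end{document}
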